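\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corr}{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vq}{\mathbf{q}}

\begin{document}

\title[On products of additive shifts]
{On products of additive shifts in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A,B\subset\F_p$ with $|A|=|B|\le\sqrt p$, let $d,e\neq0$ and put $C=B+e$. We show that
$$
\max(|AB|,|(A+d)C|)\ge |A|^{1+219/692-o(1)}.
$$
The same lower bound follows for
$$
|A(A+1)|\qquad\text{and}\qquad \max(|AA|,|(A+1)(A+1)|).
$$
The exponent $1.3164\ldots$ replaces $49/38=1.2894\ldots$, which is due to Stevens and Warren over the reals and to Zhi over $\F_p$. The proof works in every field of characteristic $p$, and with no restriction on $|A|$ in characteristic zero.
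\end{abstract}

\maketitle

\section{Introduction}

A basic form of the sum-product principle says that multiplicative structure does not survive an additive shift: a set $A$ and its translate $A+1$ cannot both have small product sets. In this note we improve the known quantitative versions of this statement. We write $X\ll Y$ or $Y\gg X$ if $X$ is at most an absolute constant times $Y$. The symbol $o(1)$ stands for a quantity which tends to zero as $|A|\to\infty$, uniformly in the field and in all other data.

Garaev and Shen \cite{GaraevShen} obtained $|A(A+1)|\ge|A|^{106/105-o(1)}$ for $A\subset\F_p$ with $|A|\le\sqrt p$, and Jones and Roche-Newton \cite{JonesRN} raised the exponent to $57/56$. Zhelezov \cite{Zhelezov} then proved that
\begin{equation}\label{eq:Zhelezov}
\max(|AB|,|(A+d)C|)\gg|A|^{1+1/26}
\end{equation}
whenever $|A|=|B|=|C|\le\sqrt p$ and $d\ne0$. He deduced the same bound for
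\begin{equation}\label{eq:two}
|A(A+1)|\qquad\text{and}\qquad\max(|AA|,|(A+1)(A+1)|).
\end{equation}
For these two quantities Warren \cite{Warren} reached the exponent $11/9-o(1)$ when $|A|<p^{1/4}$.

Recently Lewko \cite{Lewko} proved a Szemer\'edi--Trotter theorem in arbitrary fields; see also the independent work of Miao and Xie \cite{MiaoXie}. With this theorem the argument of Elekes \cite{Elekes} gives the exponent $5/4$ in \eqref{eq:Zhelezov}. Zhi \cite{Zhi} combined it with higher energy estimates and obtained
$$
|A(A+1)|\ge|A|^{49/38-o(1)}
$$
for $|A|\le\sqrt p$. This matches the bound of Stevens and Warren \cite{StevensWarren} for both quantities in \eqref{eq:two} over $\mathbb R$. We know of no better published exponent for \eqref{eq:two} over $\F_p$ or over $\mathbb R$. Our result is the following.

\begin{theorem}\label{thm:main}
Let $A,B$ be finite subsets of a field with $|A|=|B|$. If the field has characteristic $p>0$, assume that $|A|\le\sqrt p$. Let $d,e\neq0$ and $C=B+e$. Then
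$$
\max(|AB|,|(A+d)C|)\ge|A|^{1+219/692-o(1)}.
$$
In particular,
$$
|A(A+1)|\ge|A|^{1+219/692-o(1)}
$$
and
$$
\max(|AA|,|(A+1)(A+1)|)\ge|A|^{1+219/692-o(1)}.
$$
The first estimate remains true if $AB$ is replaced by $A/B$, or $(A+d)C$ by $(A+d)/C$, or both.
\end{theorem}

Zero denominators are omitted from ratio sets. Since $219/692>6/19$, all the quantities above are $\gg|A|^{25/19}$.

The theorem has two limitations. First, it assumes that $C$ is a translate of $B$. This covers both cases in \eqref{eq:two}, but for unrelated $B$ and $C$ we do not improve on $5/4$. Second, the natural goal in the range $|A|\le\sqrt p$ is the exponent $3/2$, which would be best possible (see Remark \ref{rem:example}), and we do not reach it.

Let us describe the idea. The third multiplicative energy of a set $X$ of non-zero elements is
$$
E_3(X)=\sum_{\mu}|X\cap\mu X|^3.
$$
If $b,b'\in B$ and $\mu$ is a popular ratio of $A+1$, then the affine map
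\begin{equation}\label{eq:map}
X\mapsto b'\bigl(\mu(X/b+1)-1\bigr)
\end{equation}
sends many elements of $AB$ into $AB$. If these maps were distinct, the Szemer\'edi--Trotter theorem would give roughly $|AB|^4\ge|B|^2E_3(A+1)$, and for $B=A$ this would yield the exponent $4/3$. Coincidences between the maps come from ratios $\lambda_1,\lambda_2\in B/B$ with $\lambda_2-1=\mu(\lambda_1-1)$. The new step, Lemma \ref{lm:many}, shows that frequent coincidences require many \emph{different} ratios $\lambda_i$. On the other hand, $B$ has few popular ratios, because its translate $C$ is multiplicatively structured.

Section \ref{section:incidences} contains the incidence bounds and Section \ref{section:energies} the estimates for popular ratios. The coincidences are treated in Section \ref{section:proof}.

\section{Incidence estimates}\label{section:incidences}

Assume from now on that Theorem \ref{thm:main} is false. Dilating $A$ and $B$, we may take $d=e=1$. Then there are a number $k$ with
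\begin{equation}\label{eq:k}
0<k<\frac{219}{692}<\frac13,
\end{equation}
signs $s,s'\in\{1,-1\}$, and subsets $A_n,B_n$ of fields $F_n$ with $|A_n|=|B_n|=N_n\to\infty$, such that $F_n$ has characteristic zero or at least $N_n^2$, and
\begin{equation}\label{eq:small}
|A_nB_n^{s}|\le N_n^{1+k},\qquad|(A_n+1)(B_n+1)^{s'}|\le N_n^{1+k}.
\end{equation}

To avoid repeated dyadic pigeonholing we use Hrushovski's coarse pseudofinite dimension \cite{Hrushovski}. The facts we need can be found in \cite[Section 2]{BaysBreuillard}, and we recall them now. Let $F$, $A$, $B$ be the ultraproducts of $F_n$, $A_n$, $B_n$ along a non-principal ultrafilter $\mathcal U$. An internal set $X=\prod_{\mathcal U}X_n$ has dimension
$$
\delta(X)=\lim_{\mathcal U}\frac{\log|X_n|}{\log N_n}.
$$
We fix a countable language of internal relations which contains the field operations and the sets $A,B$, and in which $\delta$ is continuous; such a language always exists. For finite tuples $x,y$ from $F$, let $\delta(x\mid y)$ be the infimum of $\delta(X)$ over all sets $X\ni x$ definable with parameters $y$. We write $\delta(x)$ if $y$ is empty. The notation $x\equiv x'$ means that $x$ and $x'$ have the same type, that is, they lie in the same sets definable without parameters. All tuples considered below have finite dimension, and the following rules hold.

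\begin{itemize}
\item[(D1)] The number $\delta(x\mid y)$ depends only on the type of $(x,y)$. It vanishes if $x$ is a rational function of $y$, and $0\le\delta(x\mid y,z)\le\delta(x\mid y)$.
\item[(D2)] $\delta(x,y\mid z)=\delta(x\mid y,z)+\delta(y\mid z)$.
\item[(D3)] On a non-empty intersection of sets definable without parameters, the function $x\mapsto\delta(x)$ attains its supremum.
\item[(D4)] Given $x,y,z$ and $y'\equiv y$, there is $x'$ with $(x',y')\equiv(x,y)$ and $\delta(x'\mid y',z)=\delta(x\mid y)$.
\end{itemize}

If in (D4) we take $y'=y$ and let $z$ consist of everything chosen so far, we call $x'$ a \emph{fresh copy of $x$ over $y$}. Thus $\delta$ obeys the same rules as Shannon entropy, and a fresh copy plays the role of a conditionally independent trial. Put
$$
I(x;y)=\delta(x)+\delta(y)-\delta(x,y)\ge0.
$$
We say that $y,z$ are independent over $x$ if $\delta(y,z\mid x)=\delta(y\mid x)+\delta(z\mid x)$. In this case (D1) and (D2) give
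\begin{equation}\label{eq:subadd}
\delta(x\mid y,z)\ge\delta(x)-I(x;y)-I(x;z).
\end{equation}

Our only geometric input is \cite[Theorem 1]{Lewko}.

\begin{theorem}[Lewko]\label{thm:Lewko}
In the plane over a field of characteristic $p$, any $m$ points and $n$ lines form at most
$$
3(mn)^{2/3}+m+n+2mn/p
$$
incidences. In characteristic zero the same holds without the last term.
\end{theorem}

We identify a non-vertical line, or an affine map of $F$, with its pair of coefficients. The next three lemmas remain valid, with the same proofs, if every dimension is conditioned on a fixed tuple.

\begin{lemma}\label{lm:ST}
Let a point $P\in F^2$ lie on a non-vertical line $\ell$. Then
\begin{equation}\label{eq:ST}
3\delta(P,\ell)\le2\delta(P)+2\delta(\ell),
\end{equation}
unless $\delta(P\mid\ell)=0$, or $\delta(\ell\mid P)=0$, or $I(P;\ell)\ge2$.
\end{lemma}

\begin{proof}
Take definable sets containing $P$ and $\ell$ whose dimensions are arbitrarily close to $\delta(P)$ and $\delta(\ell)$. Their incident pairs form a definable set containing $(P,\ell)$. Applying Theorem \ref{thm:Lewko} in the fields $F_n$, we get
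$$
\delta(P,\ell)\le\max\bigl\{\tfrac23(\delta(P)+\delta(\ell)),\ \delta(P),\ \delta(\ell),\ \delta(P)+\delta(\ell)-2\bigr\},
$$
which is the claim.
\end{proof}

\begin{lemma}\label{lm:rich}
Let $g$ be an affine map and $x\in F$, with $\delta(x),\delta(g(x))\le h$. If $\delta(x\mid g)>\max(0,2h-2)$, then
$$
\delta(g)+3\delta(x\mid g)\le4h.
$$
\end{lemma}

\begin{proof}
Put $P=(x,g(x))$ and $\alpha=\delta(x\mid g)=\delta(P\mid g)$. Then $\alpha>0$, $\delta(P)\le2h$ and $I(P;g)\le2h-\alpha<2$. If $\delta(g\mid P)=0$, then $\delta(g)+\alpha\le2h$, which suffices because $\alpha\le h$. Otherwise \eqref{eq:ST} gives $3(\delta(g)+\alpha)\le4h+2\delta(g)$.
\end{proof}

The following is a version of the Elekes--Ruzsa bound \cite{ElekesRuzsa} for collinear triples in Cartesian products.

\begin{lemma}\label{lm:triples}
Let $x_1,x_2,x_3\in F$ be distinct and let $y_i=g(x_i)$ for an affine map $g$. Suppose that $\delta(x_i),\delta(y_i)\le h_i$, where $h_1\ge h_2=h_3$ and $h_1+2h_2\le3$. Then
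$$
\delta(x_1,x_2,x_3,y_1,y_2,y_3)\le\tfrac43(h_1+2h_2).
$$
\end{lemma}

\begin{proof}
Put $\alpha_i=\delta(x_i\mid g)$. The left-hand side is at most $\delta(g)+\alpha_1+\alpha_2+\alpha_3$, so it is enough to show that $\delta(g)+3\alpha_i\le4h_i$ for each $i$. By Lemma \ref{lm:rich} we may assume that $\alpha_i\le\max(0,2h_i-2)$. The map $g$ is determined by $x_2,x_3,y_2,y_3$, so $\delta(g)\le4h_2$. Therefore
$$
\delta(g)+3\alpha_i\le4h_2+\max(0,6h_i-6)\le4h_i,
$$
as required.
\end{proof}

For $x$ with $\delta(x)=1$ and $z\ne0$ define
\begin{align*}
D(x;z)&=2+2\delta(z)+2\delta(xz)-3\delta(x,z)\\
&=I(x;z)+I(x;xz)+I(z;xz),
\end{align*}
and let $\Delta(x)=\inf_zD(x;z)$. This number depends only on the type of $x$, and $\Delta(1/x)=\Delta(x)$. It corresponds to the control parameter of Bloom \cite{Bloom}, and the next lemma corresponds to Shakan's decomposition \cite{Shakan}; compare also \cite{Zhi}.

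\begin{lemma}\label{lm:control}
If $\delta(x)=1$, then $\Delta(x)+\Delta(x+1)\ge1$.
\end{lemma}

\begin{proof}
We have to show that $S=D(x;z)+D(x+1;z')\ge1$ for all $z,z'\neq0$. Replacing $z'$ by a fresh copy over $x$, we may assume that $z,z'$ are independent over $x$. The point $P=(xz,(x+1)z')$ lies on the line $\ell$ given by $Y=z'(X/z+1)$, and
$$
\delta(P,\ell)=\delta(x,z,z')=\delta(x,z)+\delta(x,z')-1.
$$
If \eqref{eq:ST} holds, this gives $S\ge1$ directly. The same identity and \eqref{eq:subadd} show that
\begin{align*}
\delta(P\mid\ell)&\ge1-I(x;z)-I(x;z')\ge1-S,\\
\delta(\ell\mid P)&\ge1-I(x;xz)-I(x;(x+1)z')\ge1-S,\\
I(P;\ell)&\le1+I(z;xz)+I(z';(x+1)z')\le1+S.
\end{align*}
Hence $S\ge1$ in the exceptional cases of Lemma \ref{lm:ST} as well.
\end{proof}

\section{Multiplicative energies}\label{section:energies}

Fix $(a_0,b_0)\in A\times B$ with $\delta(a_0,b_0)=\delta(A\times B)=2$. Call an element \emph{basic} if it has the form $\pm v^{\pm1}$ with
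$$
v\in\{a_0,\ a_0+1,\ b_0,\ b_0+1\}.
$$
Basic elements have dimension $1$. We say that $\lambda$ is a \emph{symmetry of $x$ of cost $\eps$} if there is $x'$ with
$$
x'\equiv\lambda x'\equiv x,\qquad I(x';\lambda)=\eps.
$$
One should think of a ratio with about $N^{1-\eps}$ representations. The elements $\pm x^{\pm1}$ have the same symmetries with the same costs, and $\lambda$ may be replaced by $1/\lambda$.

Define $\tau$ by letting $4-\tau$ be the largest value of $\delta(\lambda,x_1,x_2,x_3)$ over all tuples such that
\begin{equation}\label{eq:tau}
x_j\equiv\lambda x_j\equiv x\quad(j=1,2,3)\qquad\text{for some basic }x.
\end{equation}
The maximum exists by (D3), and $0\le\tau\le1$. Thus $N^{4-\tau}$ plays the role of the largest of the third energies of $A$, $A+1$, $B$ and $B+1$.

If $\lambda$ is a symmetry of a basic element of cost $\eps$, then
\begin{equation}\label{eq:first}
\delta(\lambda)\le1+\eps
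\end{equation}
and
\begin{equation}\label{eq:third}
\delta(\lambda)\le1-\tau+3\eps.
\end{equation}
Indeed, \eqref{eq:first} says that $\delta(x',\lambda x')\le2$, and \eqref{eq:third} follows on taking three successive fresh copies of $x'$ over $\lambda$.

We first show that the energies are large. The argument is that of Rudnev and Stevens \cite{RudnevStevens}, which builds on work of Schoen and Shkredov \cite{SchoenShkredov}; for its two-set form see \cite{StevensWarren,Zhi}. We need to keep track of $\tau$ and of a possible imbalance $\eta$ between the two sets.

\begin{lemma}\label{lm:energy}
There is $\eta\ge0$ such that
\begin{equation}\label{eq:energy}
16\tau+6\eta\le38k-3,\qquad\tau+2\eta\le2k,
\end{equation}
and every basic element has a symmetry $\mu$ of some cost $u\le k$ with
\begin{equation}\label{eq:mu}
\delta(\mu)\ge1-k-\eta+2u.
\end{equation}
\end{lemma}

\begin{proof}
Let $(x,y)$ be either $(a_0,b_0^s)$ or $(a_0+1,(b_0+1)^{s'})$. Then $\delta(x,y)=2$, and by \eqref{eq:small} we have $\delta(x'y')\le1+k$ whenever $x'\equiv x$ and $y'\equiv y$.

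A fresh copy of $(x,y)$ over $xy$ has the form $(\lambda x,y/\lambda)$. So $\lambda$ is a symmetry of $x$ and of $y$, of costs $u_x=I(x;\lambda)$ and $u_y=I(y;\lambda)$. Put $h=\delta(\lambda)$. Since
$$
3-k\le4-\delta(xy)=\delta(x,y,\lambda)\le h+(1-u_x)+(1-u_y),
$$
we have
\begin{equation}\label{eq:level}
h\ge1-k+u_x+u_y.
\end{equation}
By \eqref{eq:first} this implies $u_x,u_y\le k$.

Let $y_1$ be a fresh copy of $y$ over $x$ and put $q=xy_1$. Then $\delta(x,y_1,\lambda)=2+h-u_x$. A fresh copy of $(x,\lambda x,y_1)$ over $(q,\lambda)$ has the form $(\zeta x,\zeta\lambda x,y_1/\zeta)$. Hence
\begin{align*}
2(2+h-u_x)-\delta(q,\lambda)&\le\delta(\zeta)+\delta(x\mid\zeta)+\delta(\lambda x\mid\zeta)+\delta(y_1\mid\zeta)\\
&\le4-\tau,
\end{align*}
where the last step is the average of three instances of \eqref{eq:third}. Thus $\delta(q,\lambda)\ge2h-2u_x+\tau$.

Next let $(x_2,y_2)$ be a fresh copy of $(x,y_1)$ over $q$. As $\delta(x,y_1\mid q)\ge1-k$, we get
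\begin{equation}\label{eq:RSlower}
\delta(x_2,y_2,\lambda)\ge2h-2u_x+\tau+1-k.
\end{equation}
Put $v=\lambda x_2$, $J_1=\delta(x_2,v)$ and $J_2=\delta(y_2,v)$. The product $y_2v=(\lambda x)y_1$ has dimension at most $1+k$. By the definition of $\Delta$,
$$
3J_1\le2+2h+2\delta(v)-\Delta(x),\qquad3J_2\le4+2k+2\delta(v)-\Delta(y).
$$
Also $3J_1\le3+3h$. Therefore
$$
6\delta(x_2,y_2,\lambda)\le6(J_1+J_2-\delta(v))\le13+5h+4k-\Delta(x)-2\Delta(y).
$$
Comparing this with \eqref{eq:RSlower}, we obtain
\begin{equation}\label{eq:RS}
9(h-2u_x)+2(3u_x-h)+6\tau+\Delta(x)+2\Delta(y)\le7+10k.
\end{equation}

Put $\theta=u_y-u_x$. By \eqref{eq:level} we have $h-2u_x\ge1-k+\theta$. By \eqref{eq:third}, applied with both costs, $3u_x-h\ge\tau-1+\max(0,-3\theta)$. So \eqref{eq:RS} gives
\begin{equation}\label{eq:RSfinal}
8\tau+\max(9\theta,3\theta)+\Delta(x)+2\Delta(y)\le19k.
\end{equation}
The same argument, with $1/\lambda$ in place of $\lambda$, gives \eqref{eq:RSfinal} with $x$ and $y$ exchanged and $\theta$ replaced by $-\theta$.

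Let $\eta$ be the larger of the values of $|\theta|$ for our two pairs $(x,y)$. Exchanging $x$ and $y$ in both pairs if necessary, we may assume that one pair has $\theta=\eta$. The other has $\theta\ge-\eta$. We add the two inequalities \eqref{eq:RSfinal} and apply Lemma \ref{lm:control} to $a_0$ and to $b_0$. This gives $16\tau+6\eta+3\le38k$.

For the pair with $\theta=\eta$, inequalities \eqref{eq:third} and \eqref{eq:level} give
$$
\tau\le1+3u_x-h\le k+u_y-2\eta\le2k-2\eta.
$$
Finally, \eqref{eq:mu} follows from \eqref{eq:level} with $\mu=\lambda$.
\end{proof}

From now on we write
$$
\sigma=\tfrac32(1-k-\eta),
$$
so that $0<\sigma\le3/2$. The next lemma improves \eqref{eq:third} for symmetries of small cost. It applies the Szemer\'edi--Trotter theorem twice, as in Solymosi's proof of the sum-product exponent $14/11$ in \cite{Solymosi}.

\begin{lemma}\label{lm:cheap}
Let $\lambda$ be a symmetry of a basic element of cost $\eps$, and let $h=\delta(\lambda)$. Then at least one of the following holds:
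\begin{align}
h&\le1-\sigma+6\eps,\label{eq:alta}\\
2h&\le2k+\eta+6\eps.\label{eq:altb}
\end{align}
\end{lemma}

\begin{proof}
If $\eps\ge\sigma/5$, then \eqref{eq:alta} follows from \eqref{eq:first}. So assume that $\eps<\sigma/5\le3/10$. We may also assume that the basic element $x$ in question is one of $a_0$, $-a_0-1$, $b_0$, $-b_0-1$, so that $x+1$ is basic too.

Apply Lemma \ref{lm:energy} to $x+1$. We get $\mu$ and $u\le k$ satisfying \eqref{eq:mu}, and $x_1\equiv x_2\equiv x$ with $x_2+1=\mu(x_1+1)$ and $\delta(x_1\mid\mu)=1-u$. By (D4) we can choose $\lambda_1$ and then $\lambda_2$, both of dimension $h$, such that $\lambda_ix_i\equiv x$ and
$$
\delta(\lambda_1\mid x_1,\mu)=\delta(\lambda_2\mid x_1,\mu,\lambda_1)=h-\eps.
$$
Write $\delta(\lambda_1,\lambda_2,\mu)=2h+\delta(\mu)-\iota$, where $\iota\ge0$. Then
$$
\delta(x_1\mid\lambda_1,\lambda_2,\mu)=1-u-2\eps+\iota>0.
$$
The left-hand side is at most $1-u$, so $\iota\le2\eps<\frac23\sigma\le\delta(\mu)$.

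The map $g(X)=\lambda_2(\mu(X/\lambda_1+1)-1)$ sends $\lambda_1x_1$ to $\lambda_2x_2$, and both of these have dimension $1$. By Lemma \ref{lm:rich},
\begin{equation}\label{eq:gupper}
\delta(g)\le1+3u+6\eps-3\iota.
\end{equation}
Now regard $g$ as the point $(\lambda_2\mu/\lambda_1,\ \lambda_2(\mu-1))$. It lies on the line $\ell$ given by $Y=\lambda_1X-\lambda_2$. We have
$$
\delta(\ell)\le2h,\qquad\delta(g,\ell)=2h+\delta(\mu)-\iota,\qquad\delta(g\mid\ell)\ge\delta(\mu)-\iota>0.
$$
If $\delta(\ell\mid g)=0$, then $\delta(g)=2h+\delta(\mu)-\iota$, and \eqref{eq:altb} follows from \eqref{eq:gupper}, \eqref{eq:mu} and $u\le k$. Otherwise we claim that
$$
\delta(g)\ge h+\tfrac32\delta(\mu)-\tfrac32\iota.
$$
If \eqref{eq:ST} holds for $g$ and $\ell$, this is immediate. If not, then $I(g;\ell)\ge2$ by Lemma \ref{lm:ST}, so $\delta(g)\ge2+\delta(\mu)-\iota$. This is enough, because $h+\frac12\delta(\mu)\le\frac{13}{10}+\frac23<2$ by \eqref{eq:first}. The claim, \eqref{eq:gupper} and \eqref{eq:mu} together give \eqref{eq:alta}.
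\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

Consider the four pairs
$$
(a_0,\,b_0^s),\quad(-a_0-1,\,(b_0+1)^{s'}),\quad(b_0,\,a_0^s),\quad(-b_0-1,\,(a_0+1)^{s'}).
$$
For one of them, which we call $(a,b_*)$, the maximum defining $\tau$ is attained with $x=a+1$ in \eqref{eq:tau}. The elements $a$, $a+1$ and $b_*$ are basic, and $\delta(a'b')\le1+k$ whenever $a'\equiv a$ and $b'\equiv b_*$.

Thus there are triples $\va=(a_1,a_2,a_3)$ and $\va'=(a_1',a_2',a_3')$, all of whose entries have the type of $a$, and an element $\mu$ such that
$$
a_j'+1=\mu(a_j+1),\qquad\delta(\va,\va')=4-\tau.
$$
We may assume that $\va\equiv\va'$. Indeed, the ratios $(a_j+1)/(a_1+1)$ are the same for both triples. Keep the triple which has the larger dimension over these ratios, and replace the other by a fresh copy of it over them. This does not decrease $\delta(\va,\va')$.

We have $4-\tau\le\delta(\mu)+\sum_j\delta(a_j\mid\mu)$, while $\delta(\mu)+3\delta(a_j\mid\mu)\le4-\tau$ for each $j$ by \eqref{eq:third}. So equality holds throughout, and for some $u$
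$$
\delta(a_j\mid\mu)=1-u,\qquad\delta(\va\mid\mu)=3(1-u),\qquad\delta(\mu)=1-\tau+3u.
$$
By \eqref{eq:first} and \eqref{eq:energy} we get $u\le\tau/2\le k$. In particular the $a_j$ are distinct.

Apply Lemma \ref{lm:cheap} to $\mu$. The alternative \eqref{eq:altb} would give $2\le2k+\eta+2\tau\le6k$, which is false. Hence \eqref{eq:alta} holds, that is, $3u\ge\sigma-\tau$. Therefore
\begin{equation}\label{eq:mularge}
\delta(\mu)\ge1+\sigma-2\tau.
\end{equation}

Let $b$ and $b'$ be successive fresh copies of $b_*$ over the empty tuple, and put $\vq=b\va$ and $\vq'=b'\va'$. The map $g$ defined by \eqref{eq:map} sends $\vq$ to $\vq'$ and is determined by these two triples. Their entries have dimension at most $1+k$, and
$$
\delta(q_j\mid g)\ge\delta(a_j\mid b,b',\mu)=1-u>2k.
$$
So Lemma \ref{lm:rich} applies with $h=1+k$, and
$$
\delta(\vq,\vq')\le\delta(g)+\sum_j\delta(q_j\mid g)\le4+4k.
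$$
Since $\delta(\va,\va',b,b')=6-\tau$, it follows that
\begin{equation}\label{eq:c}
c:=\delta(b,b'\mid\vq,\vq')\ge2-\tau-4k\ge2-6k>0.
\end{equation}
The number $c$ measures the coincidences among the maps \eqref{eq:map}. We shall now bound it from above.

Let $(\tilde\va,\tilde\va',\tilde\mu,\tilde b,\tilde b')$ be a fresh copy of $(\va,\va',\mu,b,b')$ over $(\vq,\vq')$. Put $\lambda_1=\tilde b/b$ and $\lambda_2=\tilde b'/b'$, so that $\tilde\va=\va/\lambda_1$ and $\tilde\va'=\va'/\lambda_2$. Both tuples define the same map $g$. Comparing coefficients gives $\lambda_2\tilde\mu=\lambda_1\mu$ and $\lambda_2(\tilde\mu-1)=\mu-1$, whence
\begin{equation}\label{eq:relation}
\lambda_2-1=\mu(\lambda_1-1).
\end{equation}
So $\lambda_1$ and $\lambda_2$ determine each other over $\mu$. Since $\delta(\lambda_1,\lambda_2\mid\va,\va',b,b')=c>0$, neither of them equals $1$. Put
$$
m=\delta(\lambda_1,\lambda_2\mid\va,\va'),\quad h_i=\delta(\lambda_i),\quad\eps_1=I(b;\lambda_1),\quad\eps_2=I(b';\lambda_2).
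$$
Then $\lambda_i$ is a symmetry of $b_*$ of cost $\eps_i$, and
$$
2+c=\delta(b,b',\lambda_1,\lambda_2\mid\va,\va')\le m+(1-\eps_1)+(1-\eps_2).
$$
Together with \eqref{eq:c} this gives
\begin{equation}\label{eq:R}
2\le4k+R,\qquad\text{where }R=\tau+m-\eps_1-\eps_2.
\end{equation}

By \eqref{eq:relation} the pair $(\lambda_1,\lambda_2)$ determines $\mu$. Using \eqref{eq:mularge}, we get
\begin{equation}\label{eq:pair}
h_1+h_2\ge\delta(\mu)+m\ge m+1+\sigma-2\tau.
\end{equation}
The key step is a second lower bound for the $h_i$.

\begin{lemma}\label{lm:many}
For $i=1,2$ we have
\begin{equation}\label{eq:many}
3h_i\ge8m-2\tau.
\end{equation}
\end{lemma}

\begin{proof}
Exchanging the primed and unprimed variables, and replacing $\mu$ by $1/\mu$, exchanges $\lambda_1$ and $\lambda_2$. So it is enough to treat $i=2$. Let
$$
\nu=(a_2/a_1,\ a_3/a_1),\qquad\nu'=(a_2'/a_1',\ a_3'/a_1'),
$$
and put
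$$
w=\delta(\va\mid\nu)=\delta(\va'\mid\nu'),\qquad w'=\delta(\va'\mid\va),\qquad m_0=\delta(\va,\va'\mid\nu,\nu').
$$
We first show that
\begin{equation}\label{eq:chain}
m\le m_0\le w\le w'\le1,\qquad2w\le\tau+m_0.
\end{equation}

The pair $(\tilde\va,\tilde\va')$ has the same type as $(\va,\va')$ and the same ratios $\nu,\nu'$. Hence
$$
m=\delta(\tilde\va,\tilde\va'\mid\va,\va')\le\delta(\tilde\va,\tilde\va'\mid\nu,\nu')=m_0.
$$
Next put $z_1=(\mu-1)/(\mu a_1)$. Then
$$
\frac{a_j'}{a_1'}=\frac{a_j/a_1+z_1}{1+z_1}.
$$
As $a_2\ne a_1$, this shows that $z_1$ and $\nu'$ determine each other over $\nu$. In particular $\va$ and $\nu'$ determine $\mu$ and hence $\va'$, so $m_0\le w$.

A fresh copy of $\va$ over $\nu$ is a dilate of $\va$. By the definition of $\tau$,
$$
\delta(\va)+w\le4-\tau=\delta(\va)+w',
$$
so $w\le w'$. Also $w'\le1$, since $\va$ and $a_1'$ determine $\va'$.

For the last inequality in \eqref{eq:chain}, take a fresh copy of $\va$ over $\nu$ and then a fresh copy of $\va'$ over $\nu'$. These are dilates of $\va$ and $\va'$, so the second is an affine image of the first. Their joint dimension is
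$$
\delta(\nu,\nu')+2w=4-\tau-m_0+2w.
$$
By Lemma \ref{lm:triples} it is at most $4$. This proves \eqref{eq:chain}.

Now put $z_2=1/a_1$ and $z_3=1/\tilde a_1=\lambda_1/a_1$. By \eqref{eq:relation},
$$
z_2-z_1=\frac1{\mu a_1},\qquad z_3-z_1=\frac{\lambda_2}{\mu a_1}.
$$
So $z_1,z_2,z_3$ are distinct and
\begin{equation}\label{eq:ratio}
\lambda_2=\frac{z_3-z_1}{z_2-z_1}.
\end{equation}
Over $\nu$, the pairs $(z_1,z_2)$ and $(\va,\va')$ determine each other. Therefore
\begin{gather*}
\delta(z_1\mid\nu)=\delta(\nu'\mid\nu)=w+w'-m_0,\qquad\delta(z_2\mid\nu)=\delta(z_3\mid\nu)=w,\\
\delta(z_1,z_2,z_3\mid\nu)=w+w'+m.
\end{gather*}

Take a fresh copy of $(z_1,z_2,z_3)$ over $(\nu,\lambda_2)$. By \eqref{eq:ratio} it is an affine image of $(z_1,z_2,z_3)$, and the two triples together have dimension at least $2(w+w'+m)-h_2$ over $\nu$. By \eqref{eq:chain} we have $w+w'-m_0\ge w$ and
$$
3w+w'-m_0\le\tau+w+w'\le3.
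$$
So Lemma \ref{lm:triples} applies over $\nu$ and gives
$$
2(w+w'+m)-h_2\le\tfrac43(3w+w'-m_0).
$$
Using \eqref{eq:chain} once more, we conclude that
\begin{align*}
3h_2&\ge6m+4m_0+2w'-6w\ge6m+4m_0-4w\\
&\ge6m+2m_0-2\tau\ge8m-2\tau.\qedhere
\end{align*}
\end{proof}

It remains to compare the lower bounds \eqref{eq:pair} and \eqref{eq:many} with the upper bounds of Section \ref{section:energies}. By Lemma \ref{lm:cheap}, one of the following three cases occurs.

\medskip
\emph{Case 1: both $\lambda_1$ and $\lambda_2$ satisfy \eqref{eq:alta}.}
Seven times \eqref{eq:alta} plus twice \eqref{eq:third} reads
$$
9h_i\le9-7\sigma-2\tau+48\eps_i.
$$
With \eqref{eq:many} this gives $24(m-2\eps_i)\le9-7\sigma+4\tau$. Averaging over $i$ and using \eqref{eq:energy}, we get
$$
96R\le42k-6+7(16\tau+6\eta)\le308k-27.
$$
Now \eqref{eq:R} yields $k\ge219/692=0.31647\ldots$

\medskip
\emph{Case 2: both $\lambda_1$ and $\lambda_2$ satisfy \eqref{eq:altb}.}
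Then $h_1+h_2\le2k+\eta+3(\eps_1+\eps_2)$. On the other hand, seven times \eqref{eq:pair} plus twice each of the two inequalities \eqref{eq:many} reads
$$
13(h_1+h_2)\ge39m+7(1+\sigma)-22\tau.
$$
It follows that
$$
78R\le73k-35+122\tau+47\eta.
$$
By \eqref{eq:energy},
$$
122\tau+47\eta\le\tfrac{15}2(16\tau+6\eta)+2(\tau+2\eta)\le289k-\tfrac{45}2.
$$
Now \eqref{eq:R} yields $k\ge427/1348=0.31676\ldots$

\medskip
\emph{Case 3: exactly one of $\lambda_1,\lambda_2$, say $\lambda_2$, satisfies \eqref{eq:alta}.}
Then $\lambda_1$ satisfies \eqref{eq:altb} and violates \eqref{eq:alta}, so
$$
h_1<2k+\eta+\sigma-1=\tfrac12(1+k-\eta).
$$
By \eqref{eq:altb} for $\lambda_1$, \eqref{eq:alta} for $\lambda_2$, and \eqref{eq:pair},
\begin{align*}
6(\eps_1+\eps_2)&\ge(2h_1-2k-\eta)+(h_2-1+\sigma)\\
&\ge h_1+m+2\sigma-2\tau-2k-\eta.
\end{align*}
Since $m\le\frac38h_1+\frac14\tau$ by \eqref{eq:many}, we obtain
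\begin{align*}
96R&\le14h_1+80k-48+148\tau+64\eta\\
&\le87k-41+148\tau+57\eta.
\end{align*}
By \eqref{eq:energy},
$$
148\tau+57\eta\le9(16\tau+6\eta)+4(\tau+2\eta)\le350k-27.
$$
Now \eqref{eq:R} yields $k\ge260/821=0.31668\ldots$

\medskip
In every case $k\ge219/692$, contrary to \eqref{eq:k}. This proves the first estimate of Theorem \ref{thm:main}, together with its variants for ratio sets. The two remaining estimates are contained in the following corollary.

\begin{corr}
Let $A$ be a finite subset of a field, with $|A|\le\sqrt p$ if the characteristic is $p>0$. Then each of
\begin{gather*}
|A(A+1)|,\qquad\max(|AA|,|(A+1)(A+1)|),\\
|A/(A+1)|,\qquad\max(|A/A|,|(A+1)/(A+1)|)
\end{gather*}
is at least $|A|^{1+219/692-o(1)}$.
\end{corr}

\begin{proof}
For the quantities on the left take $B=A+1$, $d=1$ and $e=-1$, and note that $|A/(A+1)|$ and $|(A+1)/A|$ differ by at most one. For those on the right take $B=A$ and $d=e=1$.
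\end{proof}

\begin{remark}\label{rem:example}
A standard example (compare \cite{GaraevShen}) shows that no exponent larger than $3/2$ is possible in Theorem \ref{thm:main}. Let $p$ be large and let $G\subset\F_p^*$ be a geometric progression with $M=\lceil2p^{3/4}\rceil$ distinct terms. By averaging, some $d\ne0$ satisfies
$$
|G\cap(G-d)|\ge(M^2-M)/p\ge\sqrt p.
$$
Let $A$ consist of $\lfloor\sqrt p\rfloor$ elements of this intersection. Then $AA$, $A(A+d)$ and $(A+d)(A+d)$ all lie in $GG$, and $|GG|\le2M\ll|A|^{3/2}$.
\end{remark}

\end{document}
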